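\documentclass[letterpaper]{siamltex}
\usepackage{fullpage,enumerate,amsmath,amssymb,algorithmic}
\def\grad{\nabla}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\mE{\mathbb{E}}
\def\norm#1{\|#1\|}
\def\fprod#1{\langle#1\rangle}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\gap}{\mathop{\rm gap}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\gda}{\texttt{GDA}}
\newcommand{\gdap}{\texttt{GDAP}}

\title{Gradient Descent-Ascent with a Rising and Falling Penalty for Constrained Saddle Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Projected gradient descent-ascent~(\gda) is the standard example of a saddle point method whose averages converge while its iterates cycle. Negative step sizes were recently shown to remove the cycling on unconstrained problems. For general convex-concave problems on compact sets, it has remained open whether any choice of step sizes makes the last iterate accurate. We show that positive step sizes suffice. For every horizon $N$ we give an explicit deterministic schedule under which the $N$-th iterate of simultaneous projected \gda\ has duality gap and KKT residual $\cO(1/\sqrt N)$ on every smooth convex-concave problem over compact sets. This is the last-iterate rate of the extragradient method. The schedule treats the ratio of the two step sizes as a penalty parameter, which first increases and then slowly decreases. The same construction gives a polynomial last-iterate rate for non-smooth problems with stochastic subgradients. We also prove that the horizon must be prescribed: no infinite nonnegative schedule makes the whole sequence converge, even for bilinear games on a square.
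\end{abstract}

\section{Introduction}
Suppose $X$ and $Y$ are nonempty compact convex sets in Euclidean spaces, and $f(x,y)$ is convex in $x$ and concave in $y$. The quality of a point $z=(x,y)$ for the \emph{saddle point problem}
\begin{equation}\label{eq:problem}
\min_{x\in X}\ \max_{y\in Y}\ f(x,y)
\end{equation}
is measured by $\gap(z):=\max_{v\in Y}f(x,v)-\min_{w\in X}f(w,y)$. The simplest method for \eqref{eq:problem}, which goes back to Arrow, Hurwicz and Uzawa~\cite{AHU}, is \emph{projected gradient descent-ascent}~(\gda):
\begin{equation}\label{eq:gda}
x_{k+1}=\pi_X\big(x_k-\alpha_k\grad_xf(z_k)\big),\qquad
y_{k+1}=\pi_Y\big(y_k+\beta_k\grad_yf(z_k)\big).
\end{equation}
Here $z_k=(x_k,y_k)$, and $\pi_X,\pi_Y$ are Euclidean projections. With suitable step sizes the \emph{average} of $N$ iterates has gap $\cO(1/\sqrt N)$~\cite{NO}. The iterates themselves typically cycle; see, e.g.,~\cite{BP,SA}. For instance, if $f(x,y)=xy$ on $[-1,1]^2$ and $\alpha_k=\beta_k$, then $\norm{z_{k+1}}\geq\min\{1,\norm{z_k}\}$. The usual remedy is to change the iteration, as in the extragradient and optimistic gradient methods~\cite{Kor,Popov}.

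\begin{theorem}~\cite{COZ,Gol}\label{thm:eg}
If $\grad f$ is Lipschitz continuous, then the $N$-th iterate of the extragradient method with a sufficiently small constant step size has gap $\cO(1/\sqrt N)$. This order is tight for that method.
\end{theorem}

Shugart and Altschuler found that in the absence of constraints it is enough to change the step sizes.

\begin{theorem}~\cite{SA}\label{thm:sa}
Consider \eqref{eq:gda} without projections. If $f$ is convex-concave, has a Lipschitz gradient and has a saddle point, then a randomized schedule containing negative steps gives $\min_{k\leq N}\mE\norm{\grad f(z_k)}^2=\cO(1/N)$. For $f(x,y)=xy$, no nonnegative schedule converges to the saddle point from all starting points.
\end{theorem}

The positive part of Theorem~\ref{thm:sa} relies on a backward step and a forward step cancelling to first order, and a projection can destroy this cancellation. On compact sets, as noted in~\cite{SA}, the available guarantees for general convex-concave $f$ concern only the average. This leaves the following question, even for matrix games.
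\begin{quote}
\emph{Can a step size schedule alone make the last iterate of \eqref{eq:gda} solve \eqref{eq:problem}, and can it do so at the rate of Theorem~\ref{thm:eg}?}
\end{quote}

\subsection*{Our contribution}
We answer both parts affirmatively, using only positive steps. The method, \gda\ with a varying penalty~(\gdap), is displayed in Figure~\ref{alg:gdap}. We prove three results.
\begin{enumerate}[(i)]
\item For every $N$, there is an explicit positive schedule with $\gap(z_N)=\cO(1/\sqrt N)$ for all smooth convex-concave $f$ and all starting points (Theorem~\ref{thm:main}). The bound has no logarithmic factor, does not depend on the dimension, and also holds for the KKT residual.
\item If $f$ is only Lipschitz continuous and only stochastic subgradients are available, a schedule from the same family gives $\mE\gap(z_N)=\cO(N^{-1/16})$ (Theorem~\ref{thm:stoch}).
\item For every infinite nonnegative schedule, there are bilinear games on a square with $\gap(z_k)\not\to0$ (Theorem~\ref{thm:negative}). Hence, with nonnegative steps, accuracy can be guaranteed at prescribed iterations but not at all large ones.
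\end{enumerate}

The starting point is the work of Aybat and Iyengar~\cite{AI} on an alternating direction method for stable principal component pursuit. They let the penalty $\rho_k$ grow without bound and measure progress by a quantity of the form
\begin{equation}\label{eq:AI}
\norm{x_k-x^*}^2+\rho_k^{-2}\norm{y_k-y^*}^2 .
\end{equation}
Raising $\rho_k$ can only lower \eqref{eq:AI}. Moreover, when the dual iterates are bounded, the second term vanishes whether or not they converge. For \gda, the natural metric has the form \eqref{eq:AI} with $\rho^2=\beta/\alpha$, so we call $\sqrt{\beta/\alpha}$ the \emph{penalty}. We increase it to make $x_k$ accurate. At that point $y_k$ may still be far from optimal. We then show that decreasing the penalty slowly converts the high accuracy of $x_k$ into accuracy of the pair $(x_k,y_k)$.

The example $f(x,y)=xy$ gives an informal picture. For small steps and fixed $\rho$, the iterates move along an ellipse $\rho x^2+y^2/\rho=E$. As $\rho$ grows the ellipse becomes tall and thin, and the constraint $|y|\leq1$ forces $E\leq1/\rho$. When $\rho$ slowly returns to $1$, the area of the ellipse stays almost constant, so the orbit becomes a small circle. The second effect is the adiabatic invariance of classical mechanics~\cite[Section~52]{Arnold}; Lemma~\ref{lem:energy} is a version of it for all smooth convex-concave functions, with projections. The first effect needs the constraint, which is why (i) does not contradict Theorem~\ref{thm:sa}.

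Widely separated step sizes have been used before to obtain guarantees for the minimizing variable alone~\cite{BR,LJJ}. Recent guarantees for both variables without averaging add an anchor~\cite{CZ,Surina}, momentum~\cite{SWA} or a regularizer~\cite{ZLS} to the iteration. The fast rate for alternating \gda\ in~\cite{Nan} is for the average, and the schedules in~\cite{Wu} are for the extragradient method on unconstrained biaffine problems. Methods with more machinery are faster than ours: $\cO(1/N)$ is attainable with exact gradients~\cite{Nem,YR}, and $\cO(N^{-1/4})$ for the last iterate on smooth stochastic problems~\cite{ZLS}. Our subject is the unmodified iteration \eqref{eq:gda}.

Two tools in the proof of (i) are borrowed. The first is to compare the iterates with a moving combination of their predecessors, as in last-iterate analyses of the subgradient method~\cite{SZ,ZG}; we pair this with a dual comparison point that moves backward in time. The second is the tangent residual of~\cite{COZ}.

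\subsection*{Organization}
Section~\ref{sec:alg} defines the schedule and collects the basic estimates. Section~\ref{sec:conv} proves the rate for smooth problems. Section~\ref{sec:stoch} treats non-smooth stochastic problems, and Section~\ref{sec:negative} contains the negative result. The lemmas are proved in the appendix.

\begin{figure}[!ht]
\rule[0in]{6.5in}{1pt}\\
\textbf{Algorithm \gdap($z_0,n,m$)}\\
\rule[0.125in]{6.5in}{0.1mm}
\vspace{-0.25in}
{\footnotesize
\begin{algorithmic}[1]
\STATE \textbf{input:} $z_0\in X\times Y$, integers $n\geq100$ and $m\geq1$
\STATE $k\gets0$,\quad $t_0\gets\sqrt n$
\WHILE[Phase I: the penalty rises]{$t_k>1/n$}
\STATE $\eta_k\gets(t_k/n^2)^{1/3}$,\quad $\mu_k\gets\dfrac{\eta_k}{m(1+t_k)}$,\quad $t_{k+1}\gets\dfrac{t_k}{1+\mu_k/4}$
\STATE \texttt{Step}$\big(\mu_kt_{k+1},\ 1/(2m)\big)$
\ENDWHILE
\STATE $b\gets k$,\quad $c\gets b+2nm$,\quad $\rho_c\gets n$
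\WHILE[Phase II: the penalty equals $n$]{$k<c$}
\STATE \texttt{Step}$\big(1/(2mn^2),\ 1/(2m)\big)$
\ENDWHILE
\WHILE[Phase III: the penalty falls]{$\rho_k>2$}
\STATE $h_k\gets\dfrac1{m(2\rho_k+32\sqrt n)}$,\quad $a_k\gets\Big(\dfrac{\rho_k}n\Big)^{3/4}+\dfrac{\rho_k^{1/4}}{\sqrt n}$,\quad $\rho_{k+1}\gets(1-a_kh_k)\rho_k$
\STATE \texttt{Step}$\big(h_k/\rho_{k+1},\ h_k\rho_{k+1}\big)$
\ENDWHILE
\STATE $T\gets k$,\quad \textbf{return} $z_T$
\end{algorithmic}}
\rule[0.125in]{6.5in}{0.1mm}
\vspace*{-0.3in}
\caption{\gdap. The call {\rm\texttt{Step}}$(\alpha,\beta)$ sets $(\alpha_k,\beta_k)=(\alpha,\beta)$, applies \eqref{eq:gda}, and increases $k$ by one.}
\label{alg:gdap}
\end{figure}

\section{A \gda\ algorithm with a rising and falling penalty sequence}\label{sec:alg}
The step sizes in Figure~\ref{alg:gdap} depend only on $n$ and $m$. The parameter $n$ sets the accuracy. The parameter $m$ shortens all steps; it equals $1$ for smooth problems, and larger values are needed only in Section~\ref{sec:stoch}. The three phases end at iterations $b$, $c$ and $T$. We define $\eta_b$, $\mu_b$ and $a_T$ by the formulas in the figure, and put
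\[
\rho_{k+1}:=\sqrt{\beta_k/\alpha_k}\quad(0\leq k<T),\qquad s_k:=a_kh_k\quad(c\leq k<T).
\]
This agrees with the use of $\rho_k$ in Phase~III.

\begin{lemma}\label{lem:schedule}
The schedule has the following properties.
\begin{enumerate}[(i)]
\item For $0\leq k<b$, we have $\max\{\mu_k,\alpha_k\}\leq\eta_k/m\leq1/10$, and
\[
1-\frac{\mu_k}{12}\leq\frac{\eta_{k+1}}{\eta_k}\leq1-\frac{\mu_k}{13},\qquad \mu_{k+1}\leq\mu_k\Big(1+\frac{\mu_k}4\Big).
\]
\item For all $k<T$, $0<\alpha_k\leq\beta_k\leq1/(2m)$. Moreover, $\rho_1\leq\dots\leq\rho_c=n\geq\rho_{c+1}\geq\dots\geq\rho_T\in[1,2]$, and $\sum_{k<c}\alpha_k\leq5\sqrt n$.
\item In Phase~III, $a_k\leq2$, $s_k\leq1/2$ and $m\sum_{k=c}^{T-1}h_k^2\leq1/8$. For $\nu\in(0,1]$ and $c\leq K\leq T$,
\begin{equation}\label{eq:sums}
\sum_{k=c}^{K-1}s_k\rho_k^{\nu}\leq\frac{n^\nu}\nu,\qquad \sum_{k=c}^{K-1}s_k\rho_k^{-\nu}\leq\frac{\rho_K^{-\nu}}\nu .
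\end{equation}
\item $b\leq27nm$ and $T-c\leq136nm$. Hence $T\leq165nm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:schedule}.
\end{proof}

We call a problem \emph{$m$-normalized} if
\begin{enumerate}[(a)]
\item $X$ and $Y$ have diameter at most $1$;
\item on a product of open convex sets containing $X\times Y$, the function $f$ is convex-concave and $\grad f$ is $\sqrt m$-Lipschitz;
\item $\norm{\grad_xf}\leq1$ and $\norm{\grad_yf}\leq1$ on $X\times Y$.
\end{enumerate}
\emph{Lemmas~\ref{lem:step}--\ref{lem:energy} refer to \gdap$(z_0,n,m)$ applied to an $m$-normalized problem.} The primal objective $P(x):=\max_{v\in Y}f(x,v)$ is then convex and $1$-Lipschitz on $X$. With $\cN_X,\cN_Y$ denoting normal cones, the two blocks of the KKT residual are
\[
r_x(z):=\dist\big(-\grad_xf(z),\cN_X(x)\big),\qquad r_y(z):=\dist\big(\grad_yf(z),\cN_Y(y)\big).
\]
For $w\in X$ and $v\in Y$, the definition of the normal cone gives
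\begin{equation}\label{eq:res}
\fprod{\grad_xf(z),x-w}\leq r_x(z)\norm{x-w},\qquad \fprod{\grad_yf(z),v-y}\leq r_y(z)\norm{v-y}.
\end{equation}
By convexity, concavity and (a), it follows that
\begin{equation}\label{eq:gapres}
0\leq P(x)-f(z)\leq r_y(z),\qquad \gap(z)\leq r_x(z)+r_y(z).
\end{equation}
Finally, define the scaled displacements and the \emph{energy}
\[
p_k:=\frac{x_k-x_{k+1}}{\alpha_k},\qquad q_k:=\frac{y_{k+1}-y_k}{\beta_k},\qquad E_k:=\frac{r_x(z_k)^2}{\rho_k}+\rho_k\,r_y(z_k)^2 .
\]

\begin{lemma}\label{lem:step}
Let $0\leq k<T$, $w\in X$ and $v\in Y$. Then $\norm{p_k}\leq r_x(z_k)\leq1$, $\norm{q_k}\leq r_y(z_k)$, and
\begin{align}
f(z_k)-f(w,y_k)&\leq\frac{\norm{x_k-w}^2-\norm{x_{k+1}-w}^2}{2\alpha_k}+\frac{\alpha_k}2,\label{eq:xreg}\\
f(x_{k+1},v)-f(z_{k+1})&\leq\frac{\norm{y_k-v}^2-\norm{y_{k+1}-v}^2}{2\beta_k}+2\alpha_k,\label{eq:yreg}\\
f(z_{k+1})-f(z_k)&\geq\frac{\beta_k}2\norm{q_k}^2-\alpha_k,\label{eq:flow}\\
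f(z_{k+1})-f(z_k)&\leq\beta_kr_y(z_k)^2-\alpha_k\norm{p_k}^2+\sqrt{m\alpha_k\beta_k}\,\big(\beta_kr_y(z_k)^2+\alpha_k\norm{p_k}^2\big),\label{eq:fup}\\
E_{k+1}&\leq(1+2m\alpha_k\beta_k)\Big(\frac{\norm{p_k}^2}{\rho_{k+1}}+\rho_{k+1}\norm{q_k}^2\Big).\label{eq:Estep}
\end{align}
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:step}.
\end{proof}

\section{Convergence of \gdap}\label{sec:conv}
We analyze the three phases in order. For Phase~I we use a version of \eqref{eq:AI} in which the saddle point is replaced by free comparison points. For $1\leq k\leq b$ and $w\in X$, let
\begin{equation}\label{eq:Phi}
\Phi_k(w):=\max_{v\in Y}\Big\{f(w,v)+m\mu_k\norm{y_{k-1}-v}^2\Big\}+\frac{\norm{x_k-w}^2}{2t_k}+78\eta_k .
\end{equation}
The ratio of the dual weight to the primal weight in \eqref{eq:Phi} is $2m\mu_kt_k=(1+\mu_k/4)\rho_{k+1}^{-2}$. Since $Y$ is bounded, the dual term is small:
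\begin{equation}\label{eq:sandwich}
78\eta_k\leq\Phi_k(w)-P(w)-\frac{\norm{x_k-w}^2}{2t_k}\leq79\eta_k .
\end{equation}

\begin{lemma}\label{lem:potential}
Let $1\leq k<b$, $w\in X$ and $w^+:=(w+\mu_kx_k)/(1+\mu_k)$. Then
\[
\Phi_{k+1}(w^+)\leq\Phi_k(w)-\frac{3\mu_k}{4t_k}\norm{x_k-w}^2 .
\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:potential}.
\end{proof}

The next lemma shows that $x_b$ is $\cO(1/\sqrt n)$-optimal for $P$. It also shows that points close to $x_b$ improve on it by much less, which Phase~III will need.

\begin{lemma}\label{lem:phase1}
There is an absolute constant $C'$ such that, for all $w\in X$,
\[
P(x_b)-P(w)\leq C'\left(\frac1n+\sqrt{\frac{\norm{w-x_b}}n}\right).
\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:phase1}.
\end{proof}

In Phase~II the variable $x$ barely moves, and $y$ approaches a best response.

\begin{lemma}\label{lem:phase2}
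We have $E_c\leq42/n$. Moreover, there is an absolute constant $C_0$ such that, for all $w\in X$,
\begin{equation}\label{eq:local}
P(x_c)-P(w)\leq C_0\left(\frac1n+\sqrt{\frac{\norm{w-x_c}}n}\right).
\end{equation}
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:phase2}.
\end{proof}

Since $\rho_c=n$, the bound on $E_c$ gives no information on $r_x(z_c)$. A bound of the same order on $E_T$, where $\rho_T\in[1,2]$, would control both residuals. Lowering the penalty increases the first term of the energy and decreases the second. By \eqref{eq:fup}, the net effect is controlled by the change in the value of $f$.

\begin{lemma}\label{lem:energy}
For $c\leq k<T$,
\[
(1-4mh_k^2)\,E_{k+1}\leq E_k+a_k\big(f(z_k)-f(z_{k+1})\big).
\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:energy}.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following hold.
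\begin{enumerate}[(i)]
\item On every $m$-normalized problem, \gdap$(z_0,n,m)$ stops after $T\leq165nm$ iterations, and
\[
\gap(z_T)\leq r_x(z_T)+r_y(z_T)\leq C/\sqrt n .
\]
\item Given $L,G,D>0$ and $N\geq1$, there are step sizes $0<\alpha_k\leq\beta_k\leq1/(2L)$, $0\leq k<N$, with the following property. Suppose $X$ and $Y$ have diameter at most $D$, $f$ is convex-concave with $L$-Lipschitz gradient on a product of open convex sets containing $X\times Y$, and $\norm{\grad_xf},\norm{\grad_yf}\leq G$ on $X\times Y$. Then, from every $z_0\in X\times Y$, the iteration \eqref{eq:gda} satisfies
\[
r_x(z_N)+r_y(z_N)\leq\frac{C(LD+G)}{\sqrt N},\qquad \gap(z_N)\leq\frac{C(LD^2+GD)}{\sqrt N}.
\]
\end{enumerate}
\end{theorem}
For a matrix game $f(x,y)=x^\top Ay$ on two simplices, (ii) gives $\gap(z_N)=\cO(\norm A_2/\sqrt N)$. Since $z_0$ is arbitrary, the schedules for $N=1,2,4,\dots$ can also be concatenated. The resulting infinite schedule has $\gap(z_k)=\cO(1/\sqrt k)$ at all iterations $k=2^j-1$, and therefore $\min_{k\leq N}\gap(z_k)=\cO(1/\sqrt N)$ for all $N$.

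\begin{proof}
(i) The bound on $T$ is in Lemma~\ref{lem:schedule}. Let
\[
M:=\max\Big\{1,\ \max_{c\leq k\leq T}\sqrt{nE_k}\Big\}.
\]
For $c\leq k\leq T$, the definition of $E_k$ gives
\begin{equation}\label{eq:rM}
r_x(z_k)\leq M\sqrt{\rho_k/n},\qquad r_y(z_k)\leq M/\sqrt{n\rho_k}.
\end{equation}
As $\rho_T\in[1,2]$, it suffices by \eqref{eq:gapres} to bound $M$ by an absolute constant. Put
\[
\theta_k:=a_k\sqrt{n/\rho_k}=(\rho_k/n)^{1/4}+\rho_k^{-1/4},\qquad \phi_k:=P(x_c)-f(z_k).
\]
Since $1\leq\rho_k\leq n$, we have $a_k\leq\theta_k\leq2$. Since $\rho_{k+1}=(1-s_k)\rho_k$ with $s_k\leq1/2$, we have $(1-s_k)a_k\leq a_{k+1}\leq a_k$. Together with \eqref{eq:sums} for $\nu=1/8$, this yields
\begin{equation}\label{eq:slow}
0\leq a_k-a_{k+1}\leq2s_ka_{k+1},\qquad \theta_{k+1}\leq2\theta_k,\qquad \sum_{k=c}^{T-1}s_k\sqrt{\theta_k}\leq16 .
\end{equation}

We first bound the movement of $x$. By Lemma~\ref{lem:step} and \eqref{eq:rM},
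\[
\norm{x_{j+1}-x_j}=\frac{h_j\norm{p_j}}{\rho_{j+1}}\leq\frac{2Ms_j}{a_j\sqrt{n\rho_j}} .
\]
Sum over $c\leq j<k$, using $a_j\geq a_k$ and \eqref{eq:sums} with $\nu=1/2$. This gives
\begin{equation}\label{eq:move}
\norm{x_k-x_c}\leq\frac{4M}{a_k\sqrt{n\rho_k}} .
\end{equation}

Next we bound how far $f$ can fall. By \eqref{eq:gapres}, $\phi_k\leq P(x_c)-P(x_k)+r_y(z_k)$. Apply \eqref{eq:local}, \eqref{eq:move} and \eqref{eq:rM}, and note that $a_k/\sqrt{n\rho_k}=\theta_k/n$. With $C_1:=4C_0+2$ we obtain
\begin{equation}\label{eq:aphi}
a_k\phi_k\leq\frac{C_0a_k+2C_0\sqrt{M\theta_k}+M\theta_k}n\leq\frac{C_1M\sqrt{\theta_k}}n .
\end{equation}
Fix $c\leq K\leq T$. Summation by parts, $\phi_c\geq0$, \eqref{eq:slow} and \eqref{eq:aphi} give
\begin{align*}
\sum_{k=c}^{K-1}a_k\big(f(z_k)-f(z_{k+1})\big)
&=a_K\phi_K-a_c\phi_c+\sum_{k=c}^{K-1}(a_k-a_{k+1})\phi_{k+1}\\
&\leq\frac{C_1M}n\Big(\sqrt2+2\sqrt2\sum_{k=c}^{K-1}s_k\sqrt{\theta_k}\Big)\leq\frac{47C_1M}n .
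\end{align*}
Now sum Lemma~\ref{lem:energy} over $c\leq k<K$. Using $E_c\leq42/n$, $E_{k+1}\leq M^2/n$ and $4m\sum_kh_k^2\leq1/2$, we find
\[
nE_K\leq42+\tfrac12M^2+47C_1M .
\]
The right side exceeds $1$ and does not depend on $K$, so it bounds $M^2$. Hence $M\leq84+94C_1$, which proves (i).

(ii) Let $\bar L:=L+G/D$. The function $z\mapsto f(Dz)/(\bar LD^2)$ on $(X/D)\times(Y/D)$ defines a $1$-normalized problem. Running \eqref{eq:gda} on it with steps $(\alpha_k,\beta_k)$ is the same as running \eqref{eq:gda} on $f$ with steps $(\alpha_k/\bar L,\beta_k/\bar L)$. Residuals scale by $\bar LD$ and gaps by $\bar LD^2$, so we may assume the problem is $1$-normalized.

If $N<16500$, the claim follows from $r_x+r_y\leq2$. Otherwise let $n:=\lfloor N/165\rfloor\geq N/330$, so that $T\leq N$. Take $N-T$ steps with $\alpha_k=\beta_k=1/2$, and then run \gdap\ with parameters $n$ and $m=1$. Part (i) gives the claim after enlarging $C$.
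\end{proof}

\section{Non-smooth and stochastic problems}\label{sec:stoch}
Suppose now that $X$ and $Y$ have diameter at most $D$, and that $f$ is convex-concave on $X\times Y$ and $G$-Lipschitz in each variable. Replace the partial gradients in \eqref{eq:gda} by random vectors $g_k^x$ and $g_k^y$. Conditionally on the past, we assume that their second moments are at most $G^2$, and that their means $\bar g_k^x,\bar g_k^y$ are a subgradient of $f(\cdot,y_k)$ at $x_k$ and a supergradient of $f(x_k,\cdot)$ at $y_k$. We compare this iteration with an exact run on the saddle envelope of $f$~\cite{AW}. A deterministic reference trajectory is also used, for a regularized method, in~\cite{ZLS}.

\begin{lemma}\label{lem:smooth}
Let $G=D=1$ and $m\geq1$. There is a function $\hat f$ that defines an $m$-normalized problem on $X\times Y$ and satisfies $|\hat f-f|\leq1/(2\sqrt m)$ there.
\end{lemma}
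\begin{proof}
Deferred to Appendix~\ref{app:smooth}.
\end{proof}

\begin{theorem}\label{thm:stoch}
For every $N\geq1$ there are positive step sizes, depending only on $N$ and $D/G$, such that $\mE\gap(z_N)\leq C\,GD\,N^{-1/16}$ for every problem of the above type and every starting point. Here $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Rescale so that $G=D=1$, and let $n:=\lfloor(N/165)^{1/8}\rfloor$ and $m:=n^7$. Since $\gap\leq2$, we may assume $n\geq100$. The \gdap\ schedule then has length $T\leq N$. After $N-T$ arbitrary positive steps we condition on the current point, call it $z_0$, and use this schedule. Let $\hat z_k$ be the exact \gdap\ iterates for $\hat f$ started at $z_0$, and put
\[
\xi_k:=\mE\norm{x_k-\hat x_k}^2,\qquad \zeta_k:=\mE\norm{y_k-\hat y_k}^2 .
\]
The subgradient inequalities for $f$ and $\hat f$, followed by Lemma~\ref{lem:smooth}, give
\begin{align*}
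&\fprod{\bar g_k^x-\grad_x\hat f(\hat z_k),\,x_k-\hat x_k}-\fprod{\bar g_k^y-\grad_y\hat f(\hat z_k),\,y_k-\hat y_k}\\
&\qquad\geq f(x_k,\hat y_k)-f(\hat x_k,y_k)+\hat f(\hat x_k,y_k)-\hat f(x_k,\hat y_k)\geq-1/\sqrt m .
\end{align*}
Projections are nonexpansive. Expanding the squares and using $\alpha_k+\beta_k\leq1/m$, we therefore get
\begin{equation}\label{eq:couple}
\frac{\xi_{k+1}-\xi_k}{\alpha_k}+\frac{\zeta_{k+1}-\zeta_k}{\beta_k}\leq\frac2{\sqrt m}+4(\alpha_k+\beta_k)\leq\frac6{\sqrt m}.
\end{equation}
For $k<c$, multiply \eqref{eq:couple} by $\alpha_k$. The penalty is nondecreasing in this range, so the inequalities telescope in the metric \eqref{eq:AI}. With $\xi_0=\zeta_0=0$ and Lemma~\ref{lem:schedule}(ii), this gives $\xi_c+n^{-2}\zeta_c\leq30\sqrt{n/m}$.

For $k\geq c$, multiply \eqref{eq:couple} by $\beta_k$. The penalty is now decreasing, so
\[
\rho_{k+1}^2\xi_{k+1}+\zeta_{k+1}\leq\rho_k^2\xi_k+\zeta_k+6\beta_k/\sqrt m .
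\]
By Lemma~\ref{lem:schedule}, $\sum_{k=c}^{T-1}\beta_k\leq68n$ and $\rho_T\geq1$. Hence $\xi_T+\zeta_T\leq(30n^{5/2}+408n)/\sqrt m\leq31/n$.

The gap of $f$ is $1$-Lipschitz in each variable and differs from the gap of $\hat f$ by at most $1/\sqrt m$. Theorem~\ref{thm:main}(i), applied to $\hat f$, now gives $\mE\gap(z_T)\leq\sqrt{62/n}+1/\sqrt m+\cO(1/\sqrt n)=\cO(N^{-1/16})$.
\end{proof}

\section{The need for a prescribed horizon}\label{sec:negative}
The concatenated schedule of Section~\ref{sec:conv} is accurate along a fixed subsequence. We show that this cannot be improved to the whole sequence. The determinant argument behind Theorem~\ref{thm:sa} is not sufficient by itself, because projections can merge trajectories with different starting points. We therefore fix the starting point and vary the equilibrium.

\begin{theorem}\label{thm:negative}
Let $X=Y=[-1,1]$. Fix $z_0\in X\times Y$ and any sequences $\alpha_k,\beta_k\geq0$. For all but countably many $\lambda\in(0,1]$, and for almost every $z^*=(x^*,y^*)\in(-1,1)^2$, the iterates of \eqref{eq:gda} for
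\[
f(x,y)=\lambda(x-x^*)(y-y^*)
\]
satisfy $\limsup_{k\to\infty}\gap(z_k)>0$.
\end{theorem}
\begin{proof}
A direct computation gives $\gap(z)\geq\lambda(1-|y^*|)|x-x^*|+\lambda(1-|x^*|)|y-y^*|$. So it is enough to rule out $z_k\to z^*$.

In each step, each coordinate either keeps its unprojected value or is set to $1$ or $-1$. Call the record of these outcomes over the first $K$ steps a \emph{pattern}. There are countably many finite patterns. By induction on $K$, whenever a given pattern occurs we have
\begin{equation}\label{eq:pattern}
z_K-z^*=u(\lambda)+\big(\lambda W(\lambda)-I\big)z^*,
\end{equation}
where the vector $u$ and the matrix $W$ depend on the pattern, have polynomial entries, and do not depend on $z^*$. The polynomial $\det(\lambda W(\lambda)-I)$ equals $1$ at $\lambda=0$. Thus, outside a countable set of $\lambda$, the right side of \eqref{eq:pattern} is an invertible affine function of $z^*$ for every pattern. Fix such a $\lambda$, and let
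\[
Q_k:=\begin{pmatrix}1&-\lambda\alpha_k\\ \lambda\beta_k&1\end{pmatrix},\qquad
S_K:=\Big\{e\in\reals^2:\ \lim_{k\to\infty}Q_k\cdots Q_Ke=0\Big\}.
\]
The set $S_K$ is a linear subspace. It is proper, because $\det Q_k\geq1$ for all $k$.

If $z_k\to z^*$, then for some $K$ all $z_k$ with $k\geq K$ lie in the open square. Hence $z_{k+1}-z^*=Q_k(z_k-z^*)$ for $k\geq K$, and $z_K-z^*\in S_K$. By \eqref{eq:pattern}, $z^*$ lies in the preimage of some $S_K$ under one of countably many invertible affine maps. The union of these preimages has measure zero.
\end{proof}

\section{Conclusions}
On compact sets, positive step sizes are enough for the last iterate of projected \gda\ to solve convex-concave problems, and in the smooth case to do so at the rate of the extragradient method. An increasing penalty, in the spirit of~\cite{AI}, makes one variable accurate, and a slowly decreasing penalty transfers that accuracy to the pair. By Theorem~\ref{thm:negative}, such a guarantee can hold only at selected iterations.

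The absolute constants in our proofs are large, and we make no claim about practical performance. We have not shown that the exponent $1/2$ is the best possible over all schedules, and we did not try to optimize the exponent $1/16$. It also remains open whether schedules with negative steps can make the whole sequence converge under constraints.

\appendix
\section{Proofs}
\subsection{Proof of Lemma~\ref{lem:schedule}}\label{app:schedule}
While the first and third loops run, $\mu_k$ and $s_k$ are bounded away from zero. Hence both loops terminate.

(i) We have $\eta_k\leq\eta_0=n^{-1/2}\leq1/10$. Also $\mu_k\leq\eta_k/m$ and $\alpha_k\leq\mu_kt_k\leq\eta_k/m$. The bounds on $\eta_{k+1}/\eta_k=(1+\mu_k/4)^{-1/3}$ follow from $\mu_k\leq1/10$ and
\[
1-u/3\leq(1+u)^{-1/3}\leq1-u/3+2u^2/9\qquad(u\geq0).
\]
Finally, $\mu_{k+1}/\mu_k\leq(1+t_k)/(1+t_{k+1})\leq1+\mu_k/4$.

(ii) In Phase~I,
\[
\frac1{\alpha_k}=\frac{m(1+t_k)}{\eta_kt_k}+\frac1{4t_k}.
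\]
This increases with $k$. Since $t_k,\eta_k>1/n$ for $k<b$, it is at most $mn(n+1)+n/4\leq2mn^2$. As $\beta_k=1/(2m)$ for $k<c$, the penalty is nondecreasing up to $\rho_c=n$; and $\alpha_k\leq\beta_k$ by (i). The identity $\alpha_k=4(t_k-t_{k+1})$ for $k<b$ gives $\sum_{k<c}\alpha_k\leq4\sqrt n+1/n$.

In Phase~III, $2<\rho_k\leq n$ implies $a_k\leq2$ and $s_k\leq1/(16\sqrt n)\leq1/2$, so $1\leq\rho_{k+1}<\rho_k$. Hence $\alpha_k\leq\beta_k\leq h_k\rho_k\leq1/(2m)$.

(iii) Since $s_k\rho_k=\rho_k-\rho_{k+1}$ and $\rho\mapsto\rho^{\pm\nu-1}$ is nonincreasing,
\[
s_k\rho_k^{\pm\nu}\leq\int_{\rho_{k+1}}^{\rho_k}\rho^{\pm\nu-1}\,d\rho .
\]
Summing proves \eqref{eq:sums}. Moreover, $mh_k^2=ms_kh_k/a_k\leq s_k\rho_k^{-1/4}/32$, and by \eqref{eq:sums} these terms sum to at most $1/8$.

(iv) For $k<b$, part (i) gives $\mu_k\leq13(\eta_k-\eta_{k+1})/\eta_k$. Using $t_k=n^2\eta_k^3$,
\[
\frac1m=\mu_k\big(\eta_k^{-1}+n^2\eta_k^2\big)\leq13\big(\eta_{k+1}^{-1}-\eta_k^{-1}\big)+13n^2\big(\eta_k^2-\eta_{k+1}^2\big).
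\]
Since $\eta_b\geq\frac{119}{120}\eta_{b-1}>\frac{119}{120n}$, summing gives $b/m\leq13/\eta_b+13n\leq27n$. For $c\leq k<T$,
\[
\frac1m=\frac{s_k(2\rho_k+32\sqrt n)}{a_k}\leq s_k\big(2n^{3/4}\rho_k^{1/4}+32n\rho_k^{-1/4}\big).
\]
By \eqref{eq:sums}, $(T-c)/m\leq8n+128n$.

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}
Write $\ell:=\sqrt m$, and drop the index $k$ from $\alpha,\beta,p,q$. Note that $\alpha\ell\leq\beta\ell\leq1$. The optimality conditions of the projections are
\begin{equation}\label{eq:normal}
p-\grad_xf(z_k)\in\cN_X(x_{k+1}),\qquad \grad_yf(z_k)-q\in\cN_Y(y_{k+1}).
\end{equation}
Testing them at $x_k$ and $y_k$, and then using \eqref{eq:res}, gives
\begin{equation}\label{eq:pq}
\norm p^2\leq\fprod{\grad_xf(z_k),p}\leq r_x(z_k)\norm p,\qquad \norm q^2\leq\fprod{\grad_yf(z_k),q}\leq r_y(z_k)\norm q .
\end{equation}
Since $r_x\leq\norm{\grad_xf}\leq1$, this proves the first claims. In particular, $\norm{x_{k+1}-x_k}\leq\alpha$.

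Inequality \eqref{eq:xreg} follows from convexity and
\[
\norm{x_{k+1}-w}^2\leq\norm{x_k-w}^2-2\alpha\fprod{\grad_xf(z_k),x_k-w}+\alpha^2 .
\]
Concavity and smoothness of $f(x_k,\cdot)$, followed by \eqref{eq:normal} and $\beta\ell\leq1$, give
\begin{align*}
f(x_k,v)-f(x_k,y_{k+1})&\leq\fprod{\grad_yf(z_k),v-y_{k+1}}+\frac{\ell\beta^2}2\norm q^2\\
&\leq\fprod{q,v-y_{k+1}}+\frac\beta2\norm q^2=\frac{\norm{y_k-v}^2-\norm{y_{k+1}-v}^2}{2\beta}.
\end{align*}
Replacing $x_k$ by $x_{k+1}$ changes a value of $f$ by at most $\alpha$. Doing so in both terms on the left proves \eqref{eq:yreg}. Doing so in the second term only, with $v=y_k$, proves \eqref{eq:flow}.

Next, concavity of $f(x_{k+1},\cdot)$, smoothness and \eqref{eq:pq} give
\begin{align*}
f(z_{k+1})&\leq f(x_{k+1},y_k)+\beta\fprod{\grad_yf(x_{k+1},y_k),q}\\
&\leq f(z_k)-\alpha\norm p^2+\frac{\ell\alpha^2}2\norm p^2+\beta r_y(z_k)^2+\ell\alpha\beta\norm p\,r_y(z_k).
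\end{align*}
Now \eqref{eq:fup} follows from $\alpha\leq\sqrt{\alpha\beta}$ and $2\sqrt{\alpha\beta}\norm p\,r_y(z_k)\leq\alpha\norm p^2+\beta r_y(z_k)^2$.

It remains to prove \eqref{eq:Estep}. There are symmetric matrices $0\preceq H_x,H_y\preceq\ell I$ and a matrix $B$ with $\norm B_2\leq\ell$ such that
\[
\grad_xf(z_{k+1})-\grad_xf(z_k)=-\alpha H_xp+\beta Bq,\qquad \grad_yf(z_{k+1})-\grad_yf(z_k)=-\alpha B^\top p-\beta H_yq .
\]
If $f$ is twice continuously differentiable, these are the averages of $\grad_{xx}^2f$, $-\grad_{yy}^2f$ and $\grad_{xy}^2f$ over the segment $[z_k,z_{k+1}]$. In general, apply this to mollifications of $f$, which near $X\times Y$ are convex-concave with $\ell$-Lipschitz gradient, and take a limit point of the bounded matrices. By \eqref{eq:normal},
\[
r_x(z_{k+1})\leq\norm{p-\alpha H_xp+\beta Bq},\qquad r_y(z_{k+1})\leq\norm{q-\alpha B^\top p-\beta H_yq}.
\]
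When we square these bounds and add them with weights $\alpha$ and $\beta$, the terms $\pm2\alpha\beta\fprod{p,Bq}$ cancel. Thus
\begin{align*}
\alpha r_x(z_{k+1})^2+\beta r_y(z_{k+1})^2
&\leq\alpha\norm p^2+\beta\norm q^2-2\alpha^2\fprod{p,H_xp}-2\beta^2\fprod{q,H_yq}\\
&\quad+2\alpha^3\norm{H_xp}^2+2\alpha\beta^2\norm{Bq}^2+2\alpha^2\beta\norm{B^\top p}^2+2\beta^3\norm{H_yq}^2\\
&\leq(1+2\ell^2\alpha\beta)\big(\alpha\norm p^2+\beta\norm q^2\big).
\end{align*}
The last step uses $\norm{H_xp}^2\leq\ell\fprod{p,H_xp}$, the same bound for $H_y$, and $\alpha\ell,\beta\ell\leq1$. Dividing by $\sqrt{\alpha\beta}$ gives \eqref{eq:Estep}.

\subsection{Proof of Lemma~\ref{lem:potential}}\label{app:potential}
Write $\mu:=\mu_k$. Fix $v^+\in Y$, and let $v:=(v^++\mu y_k)/(1+\mu)\in Y$. Concavity in the second variable and convexity in the first give
\[
f(w^+,v^+)+\mu f(w^+,y_k)\leq(1+\mu)f(w^+,v)\leq f(w,v)+\mu f(x_k,v).
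\]
Bound $f(x_k,v)-f(w^+,y_k)$ by adding \eqref{eq:xreg} at index $k$ to \eqref{eq:yreg} at index $k-1$. By Lemma~\ref{lem:schedule}(i), $\alpha_k/2+2\alpha_{k-1}\leq3\eta_k$. Since $\alpha_k=\mu t_{k+1}$ and $\beta_{k-1}=1/(2m)$, we obtain
\begin{multline}\label{eq:raw}
f(w^+,v^+)+m\mu\norm{y_k-v}^2+\frac{\norm{x_{k+1}-w^+}^2}{2t_{k+1}}\\
\leq f(w,v)+m\mu\norm{y_{k-1}-v}^2+\frac{\norm{x_k-w^+}^2}{2t_{k+1}}+3\mu\eta_k .
\end{multline}
We have $y_k-v=(y_k-v^+)/(1+\mu)$ and $\mu/(1+\mu)^2\geq\mu-2\mu^2\geq\mu_{k+1}-3\mu^2$. As $Y$ has diameter at most $1$ and $m\mu\leq\eta_k$,
\[
m\mu\norm{y_k-v}^2\geq m\mu_{k+1}\norm{y_k-v^+}^2-3\mu\eta_k .
\]
Similarly, $x_k-w^+=(x_k-w)/(1+\mu)$, and $\mu\leq1/10$ gives
\[
\frac{\norm{x_k-w^+}^2}{2t_{k+1}}=\frac{1+\mu/4}{(1+\mu)^2}\cdot\frac{\norm{x_k-w}^2}{2t_k}\leq\Big(1-\frac{3\mu}2\Big)\frac{\norm{x_k-w}^2}{2t_k}.
\]
Insert both estimates into \eqref{eq:raw}, and use $6\mu\eta_k\leq78(\eta_k-\eta_{k+1})$. Bounding the terms in $v$ by their maximum over $Y$, and then maximizing over $v^+$, proves the lemma.

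\subsection{Proof of Lemma~\ref{lem:phase1}}\label{app:phase1}
\emph{Step 1: a lower bound on $\Phi_k$.} We show by backward induction that
\begin{equation}\label{eq:lower}
\Phi_k(w)\geq P(x_b)+\frac3{16t_k}\norm{w-x_b}^2\qquad(1\leq k\leq b,\ w\in X).
\end{equation}
Since $t_b\leq1/n$, we have $t_b\leq\eta_b$. With $d:=\norm{w-x_b}$, \eqref{eq:sandwich} gives
\[
\Phi_b(w)\geq P(x_b)-d+\frac{d^2}{2t_b}+t_b\geq P(x_b)+\frac{d^2}{4t_b}.
\]
For $k<b$ and $w^+$ as in Lemma~\ref{lem:potential},
\[
\frac{\norm{w^+-w}^2}{t_k-t_{k+1}}=\frac{4\mu_k(1+\mu_k/4)}{(1+\mu_k)^2}\cdot\frac{\norm{x_k-w}^2}{t_k}\leq\frac{4\mu_k}{t_k}\norm{x_k-w}^2 .
\]
Lemma~\ref{lem:potential}, the induction hypothesis and the Cauchy--Schwarz inequality therefore give
\[
\Phi_k(w)-P(x_b)\geq\frac3{16}\left(\frac{\norm{w^+-x_b}^2}{t_{k+1}}+\frac{\norm{w-w^+}^2}{t_k-t_{k+1}}\right)\geq\frac{3\norm{w-x_b}^2}{16t_k}.
\]

\emph{Step 2: the minimum of $\Phi_k$.} Let $w_k$ minimize $\Phi_k$ over $X$, and put
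\[
\delta_k:=\Phi_k(w_k)-P(x_b),\qquad A_k:=\frac{\norm{x_k-w_k}}{\sqrt{t_k}},\qquad B_k:=\frac{\norm{w_k-x_b}}{\sqrt{t_k}} .
\]
By \eqref{eq:lower} and Lemma~\ref{lem:potential},
\begin{equation}\label{eq:delta}
0\leq B_k^2\leq\tfrac{16}3\delta_k\quad(k\leq b),\qquad \delta_{k+1}\leq\delta_k-\tfrac34\mu_kA_k^2\quad(k<b).
\end{equation}
The function $\Phi_k$ is strongly convex with modulus $1/t_k$. Hence, by \eqref{eq:sandwich},
\[
\Phi_k(w_k)+\tfrac12B_k^2\leq\Phi_k(x_b)\leq P(x_b)+\tfrac12(A_k+B_k)^2+79\eta_k ,
\]
that is, $\delta_k\leq\frac12A_k^2+A_kB_k+79\eta_k$. Also $A_kB_k\leq\frac83A_k^2+\frac3{32}B_k^2\leq\frac83A_k^2+\frac12\delta_k$. It follows that $\delta_k\leq\frac{19}3A_k^2+158\eta_k$, and so $\frac34A_k^2\geq\frac19\delta_k-19\eta_k$. Then \eqref{eq:delta} becomes
\[
\delta_{k+1}\leq(1-\mu_k/9)\,\delta_k+19\mu_k\eta_k .
\]
We claim that $\delta_k\leq684\eta_k$ for $1\leq k\leq b$. Since $t_1\eta_1=(1+\mu_0/4)^{-4/3}\geq1/2$,
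\[
\delta_1\leq\Phi_1(x_b)-P(x_b)\leq\frac1{2t_1}+79\eta_1\leq80\eta_1 .
\]
If the claim holds for $k<b$, then $\delta_{k+1}\leq684(1-\mu_k/12)\eta_k\leq684\eta_{k+1}$ by Lemma~\ref{lem:schedule}(i).

\emph{Step 3: choice of scale.} Fix $w\in X$, and let $d:=\norm{w-x_b}\leq1$ and $\eta:=\max\{2/n,\frac12\sqrt{d/n}\}$. Then $\eta<\eta_0$ and $\eta_b\leq\eta/2$. Let $i$ and $j$ be the first indices with $\eta_i\leq\eta$ and $\eta_j\leq\eta/2$. Since $\eta_i\geq\frac{119}{120}\eta$, we have $1\leq i<j\leq b$. Lemma~\ref{lem:schedule}(i) and \eqref{eq:delta} give
\[
\sum_{k=i}^{j-1}\mu_k\geq\frac{12(\eta_i-\eta_j)}\eta\geq4,\qquad \frac34\sum_{k=i}^{j-1}\mu_kA_k^2\leq\delta_i\leq684\eta .
\]
So some $k$ with $i\leq k<j$ has $A_k^2\leq228\eta$. For this $k$ we have $\eta/2<\eta_k\leq\eta$, and $B_k^2\leq3648\eta$ by \eqref{eq:delta}. Moreover, $d\leq4n\eta^2$ and $t_k\geq n^2\eta^3/8$ imply $d^2/t_k\leq128\eta$. By \eqref{eq:lower} and \eqref{eq:sandwich},
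\[
P(x_b)-P(w)\leq\frac{\norm{x_k-w}^2}{2t_k}+79\eta_k\leq\frac32\Big(A_k^2+B_k^2+\frac{d^2}{t_k}\Big)+79\eta\leq6085\,\eta .
\]
The lemma follows from the definition of $\eta$.

\subsection{Proof of Lemma~\ref{lem:phase2}}\label{app:phase2}
In Phase~II the steps $\alpha_k$ sum to $1/n$, so $\norm{x_k-x_b}\leq1/n$ for $b\leq k\leq c$. Since $P$ is $1$-Lipschitz, Lemma~\ref{lem:phase1} gives \eqref{eq:local} with $C_0=2C'+1$.

Choose $v\in Y$ with $f(x_b,v)=P(x_b)$, and sum \eqref{eq:yreg} over $b\leq k<b+nm$. The right sides sum to at most $m+1/n\leq2m$. Hence some $i$ with $b<i\leq b+nm$ satisfies
\[
f(z_i)\geq f(x_i,v)-2/n\geq P(x_b)-3/n .
\]
On the other hand, $f(z_c)\leq P(x_b)+1/n$. Summing \eqref{eq:flow} over $i\leq k<c$ gives
\[
\frac1{4m}\sum_{k=i}^{c-1}\norm{q_k}^2\leq\frac5n .
\]
This sum has at least $nm$ terms, so $\norm{q_j}^2\leq20/n^2$ for some $j$ with $i\leq j<c$.

Let $\gamma:=1+1/(2mn^2)$, and recall that $\rho_k=n$ for $b<k\leq c$. By \eqref{eq:Estep} and $\norm{p_j}\leq1$, we have $E_{j+1}\leq21\gamma/n$. By Lemma~\ref{lem:step}, $E_{k+1}\leq\gamma E_k$ for $j<k<c$. Since $\gamma^{2nm}\leq e^{1/n}\leq2$, we conclude that $E_c\leq42/n$.

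\subsection{Proof of Lemma~\ref{lem:energy}}\label{app:energy}
Let $U:=\norm{p_k}^2/\rho_{k+1}$ and $V:=\rho_{k+1}r_y(z_k)^2$. In Phase~III we have $\alpha_k\beta_k=h_k^2$. Using $\norm{q_k}\leq r_y(z_k)$ and $\sqrt m\leq m$, inequalities \eqref{eq:Estep} and \eqref{eq:fup} give
\[
E_{k+1}\leq(1+2mh_k^2)(U+V),\qquad f(z_{k+1})-f(z_k)\leq h_k(V-U)+mh_k^2(U+V).
\]
Since $\norm{p_k}\leq r_x(z_k)$, $\rho_{k+1}=(1-s_k)\rho_k$, $s_k=a_kh_k$ and $a_k\leq2$,
\begin{align*}
E_k&\geq(1-s_k)U+\frac V{1-s_k}\geq U+V+a_kh_k(V-U)\\
&\geq(1-2mh_k^2)(U+V)+a_k\big(f(z_{k+1})-f(z_k)\big).
\end{align*}
The lemma follows, because $u:=2mh_k^2$ lies in $[0,1]$ and $(1-u)/(1+u)\geq1-2u$.

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Let $\ell:=\sqrt m$, and define on the whole space
\[
\hat f(x,y):=\min_{w\in X}\max_{v\in Y}\Big\{f(w,v)+\frac\ell2\norm{w-x}^2-\frac\ell2\norm{v-y}^2\Big\}.
\]
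The inner problem has a unique saddle point $J(z)=(\bar w,\bar v)$. The function $\hat f(\cdot,y)$ is the Moreau envelope of a convex function, so it is convex and $\grad_x\hat f(z)=\ell(x-\bar w)$. Exchanging the minimum and the maximum shows that $\hat f(x,\cdot)$ is concave and $\grad_y\hat f(z)=\ell(\bar v-y)$. The map $J$ is a resolvent of the monotone operator associated with the saddle function $f$ on $X\times Y$~\cite{Rock}. Therefore $I-J$ is nonexpansive, and $\grad\hat f$ is $\ell$-Lipschitz.

Let $z\in X\times Y$. Since $\bar w$ minimizes the $\ell$-strongly convex function $f(\cdot,\bar v)+\frac\ell2\norm{\cdot-x}^2$ over $X$,
\[
\ell\norm{\bar w-x}^2\leq f(x,\bar v)-f(\bar w,\bar v)\leq\norm{\bar w-x}.
\]
Thus $\norm{\grad_x\hat f(z)}\leq1$. Taking $w=x$ in the definition of $\hat f$ gives
\[
\hat f(z)\leq f(z)+\max_{u\geq0}\Big\{u-\frac\ell2u^2\Big\}=f(z)+\frac1{2\ell}.
\]
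The bounds $\norm{\grad_y\hat f(z)}\leq1$ and $\hat f(z)\geq f(z)-1/(2\ell)$ follow by symmetry.

\end{document}
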